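\documentclass[11pt,leqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\assume}[2]{\par\medskip\noindent\textbf{#1}. #2\par\medskip}

\title{Completion of Positive Tensors of Any Fixed Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aswani showed that a positive rank-1 tensor can be completed in polynomial time from a number of noisy measurements that is polynomial in its order. For higher rank, known estimators solve NP-hard problems, need further structure, or need a number of measurements exponential in the order. We give a polynomial-time algorithm for every fixed nonnegative rank $k$ and every order. If $\rho$ is the sum of the dimensions, then $O(\rho^{\max\{1,\tau(k)/2\}}\log\rho)$ measurements give any fixed accuracy, where $\tau(k)$ is the largest size of a family of vectors in $\R^k$ with a certain cancellation property. No incoherence, separation, or condition number is assumed. The exponent is optimal for every $k$ if noisy planted XOR is as hard as conjectured. We prove that $\tau(k)=\Theta(k^{2/3})$, which answers a question of Chen and Moitra up to a constant factor. For positive tensors with $k\le3$, the squared error from $n$ measurements is $O(\rho\log n/n)$, which is minimax optimal up to logarithmic factors. Under the same conjecture, this is the whole range of ranks in which nearly linearly many measurements suffice in polynomial time.
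\end{abstract}

\section{Introduction}

A tensor of \emph{order} $p$ is an array $\psi\in\R^{r_1\times\cdots\times r_p}$. We write its entries as $\psi_x$, where $x\in\mathcal R=[r_1]\times\cdots\times[r_p]$ and $[m]=\{1,\ldots,m\}$, and we set $r=\max_i r_i$ and $\rho=\sum_i r_i$. Its \emph{nonnegative rank} is the least $k$ for which it is a sum of $k$ tensor products of nonnegative vectors. Such a tensor has at most $k\rho$ parameters. The completion problem is to estimate it from $n$ noisy measurements of random entries.

For general tensors of bounded rank, about $\rho$ measurements suffice statistically \cite{gpy}, but known polynomial-time methods need about $r^{p/2}$ \cite{bm,ms,xyz}. Aswani \cite{aswani} showed that positivity can remove this gap. His completion theorem concerns positive tensors that have rank 1 once their indices are grouped into $m$ blocks. It bounds the excess risk by $\sqrt{m\rho\log n/n}$, with $\rho$ computed after grouping. Bugg, Chen, and Aswani \cite{bca} obtained squared error $O(\sqrt{\rho/n})$ for every fixed nonnegative rank, but their estimator solves an NP-hard problem. Nearly linear sample sizes are also known in polynomial time for noiseless rank-1 tensors \cite{sz} (see also \cite{gl}), for specially designed sampling \cite{lmsz}, and when contracting against known vectors gives matrices that retain the latent factors \cite{yx}. None of these results gives an efficient algorithm for all tensors of a given nonnegative rank $k\ge2$.

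In this paper, we treat every fixed $k$ in polynomial time. The answer is governed by a number $\tau(k)$, defined in \S\ref{s:order}, whose first values are $1,2,2,3$. Section \ref{s:sub} develops a randomized algorithm that estimates the subspaces spanned by a tensor, and \S\ref{s:tc} uses it to prove our main result, Theorem \ref{t:main}. For any bounded tensor of nonnegative rank $k$, and any unknown product sampling distribution, squared error $\epsilon$ is attained from
\[
C\epsilon^{-C}\rho^{\max\{1,\tau(k)/2\}}\log\rho
\]
measurements, where $C$ depends only on $k$. If each rank-1 term is positive in the sense of \cite{aswani}, then the squared error is $O(\rho^{\max\{1,(k-1)/2\}}\log n/n)$. For $k\le3$ this is $O(\rho\log n/n)$, which improves both the rate and the range of ranks in \cite{aswani}.

Section \ref{s:lb} shows that this last rate is minimax optimal up to logarithmic factors. It also shows that the exponent $\tau(k)/2$ is optimal for every $k\ge4$, conditionally on the hardness of noisy planted XOR. We conclude in \S\ref{s:growth} by proving, unconditionally, that $\tau(k)=\Theta(k^{2/3})$. Chen and Moitra \cite{cm} asked for the growth of this quantity in their work on mixtures of product distributions, and placed it between $c\sqrt k$ and $k$.

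\section{Cancellation Order of Positive Tensors}\label{s:order}

Completion is difficult when an interaction among many indices leaves no trace on smaller sets of indices. This section defines the largest order at which $k$ nonnegative terms can do this, and shows that interactions of higher order always leave a quantitative trace. The notion is related to the distribution complexity of planted constraint satisfaction problems \cite{fpv}.

\subsection{Definition}

Let $w\in\R^k$ be nonnegative and let $g_1,\ldots,g_t\in\R^k$. For $B\subseteq[t]$, write $g_B=\prod_{i\in B}g_i$ for the entrywise product, and put $m_B=\sum_j w_jg_B(j)$. We call $(w,g)$ a \emph{cancelling family} if $m_{[t]}\ne0$ and $m_B=0$ for all nonempty $B\subsetneq[t]$. The \emph{cancellation order} $\tau(k)$ is the largest $t$ for which a cancelling family exists. Chen and Moitra \cite{cm} use equal weights, and the bounds of \S\ref{s:growth} hold for their version as well.

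\subsection{Moment Inequalities}

Call a pair $(s,\gamma)$, with $s\ge2$ and $0<\gamma\le1$, \emph{admissible} if there is a constant $C$ such that
\begin{equation}\label{e:adm}
|m_{[t]}|\le C\max_{\emptyset\ne B\subsetneq[t]}|m_B|^\gamma
\qquad\text{for all } t>s,\ w\in[0,1]^k,\ g_i\in[-1,1]^k .
\end{equation}

\begin{proposition}\label{p:adm}
The pair $(\max\{2,k-1\},1)$ is admissible, and $(\max\{2,\tau(k)\},\gamma)$ is admissible for some $\gamma$ depending on $k$. The values $\tau(1),\ldots,\tau(4)$ are $1,2,2,3$.
\end{proposition}

\begin{proof}
Let $t\ge\max\{3,k\}$, let $g_0$ be the all-ones vector, and use the semi-inner product with weights $w$. There are $0\le a<b\le k$ with $\|g_a\|\|g_b\|\le k|\langle g_a,g_b\rangle|$. Otherwise the normalized Gram matrix of $g_0,\ldots,g_k$ would be strictly diagonally dominant, and so of rank $k+1$. Hence
\[
|m_{[t]}|\le\textstyle\sum_jw_j|g_a(j)g_b(j)|\le\|g_a\|\|g_b\|\le k\max_{1\le|B|\le2}|m_B| .
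\]
This proves the first claim and shows that $\tau(k)\le\max\{2,k-1\}$. Clearly $\tau(1)=1$. The coordinate functions on $\{\sigma\in\{\pm1\}^t:\prod_i\sigma_i=1\}$ show that $\tau(2^{t-1})\ge t$, and the other values follow.

Since $|m_B|\le k$, only the finitely many $t$ with $\tau(k)<t<k$ remain in the second claim. The {\L}ojasiewicz inequality \cite[Corollary 2.6.7]{bcr} states that if $f,f'$ are continuous semialgebraic functions on a compact semialgebraic set, and $f$ vanishes wherever $f'$ does, then $|f|\le C|f'|^\gamma$ for some $C,\gamma>0$. We apply it with $f=m_{[t]}$ and $f'=\max_B|m_B|$.
\end{proof}

In \S\ref{s:sub} and \S\ref{s:tc}, $(s,\gamma)$ is one of these two pairs. The letter $C$ denotes constants that depend only on $k$ and may change between occurrences. The exponents $\gamma_1,\gamma_2\in(0,1]$ also depend only on $k$, and they equal $1$ when $\gamma=1$.

\section{Randomized Algorithm for Subspace Estimation}\label{s:sub}

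Our approach is to grow a subspace for each index of the tensor. In each round we leave $s$ indices free, contract the others against the subspaces found so far, and apply a spectral method. A single contraction is used in \cite{yx}, and learning directions in stages is familiar from \cite{abm}. We show that nonnegativity prevents this process from stalling, and that a bounded number of rounds suffices regardless of conditioning.

\subsection{Noise and Measurement Model}

We make three assumptions.

\assume{A1}{We have $0\le\psi_x\le1$ and $\psi=\psi^1+\cdots+\psi^k$, where each $\psi^j$ is a tensor product of nonnegative vectors.}
\assume{A2}{The data are $n\ge3$ independent copies of a pair $(x,y)$ with $|y|\le1$ and $\E[y|x]=\psi_x$.}
\assume{A3}{The law $\mu$ of $x$ is a product $\mu_1\otimes\cdots\otimes\mu_p$, which may be unknown.}

\noindent After rescaling, \textbf{A2} covers bounded additive and multiplicative noise. The error of an estimate is $\mathcal E(\hat\psi)=\sum_x\mu(x)(\hat\psi_x-\psi_x)^2$. For the fastest rates we also use the following.

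\assume{A4}{There is $M\ge1$ such that $\max_x\psi^j_x\le M\,\E\psi^j_x$ for each $j$.}

\noindent This holds if each $\psi^j$ is a multiple of a tensor with entries in $[M^{-1/2},M^{1/2}]$, which is the positivity condition of \cite{aswani}. The terms may be arbitrarily small or close to each other.

\subsection{Estimating a Column Space}

Column spaces of $d_1\times d_2$ matrices can be estimated from about $\sqrt{d_1d_2}$ entries \cite{ms,clcpc}. We need a version without incoherence or a spectral gap, and we obtain it using truncation as in \cite{minsker}. For matrices, $\|\cdot\|$ is the operator norm.

\begin{proposition}\label{p:col}
Let $\alpha\in\R^{d_1}$ and $\beta\in\R^{d_2}$ be independent random vectors, with $d_1\le d_2$, $\E\alpha\alpha^\top\preceq I$, and $\E\beta\beta^\top\preceq I$. Suppose that $|y|\le1$ and that $A=\E\,y\alpha\beta^\top$ has rank at most $k$. From $2n$ copies of $(y,\alpha,\beta)$ we can compute in polynomial time a subspace $V$ of dimension at most $k$ such that, with probability at least $1-\delta_0$,
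\[
\|u^\top A\|^2\le C(k,\delta_0)\sqrt{d_1d_2}\,\log(2d_2)/n\qquad\text{for all unit vectors }u\perp V.
\]
\end{proposition}

\begin{proof}
Put $L=\log(2d_2)$ and $Z=y\alpha\beta^\top$. Let $W$ be the average of $Z\cdot1\{\|Z\|^2\le nd_2/L\}$ over $n$ copies. Since $\E\|Z\|^2\le d_1d_2$, truncation has probability at most $d_1L/n$. Since $\E(u^\top Zv)^2\le1$ for unit $u,v$, the Cauchy--Schwarz inequality gives $\|\E W-A\|\le\sqrt{d_1L/n}$.

The matrix Bernstein inequality \cite[Theorem 6.1.1]{tropp} bounds the expected norm of a sum of independent centered $d_1\times d_2$ matrices $S_i$ by $\sqrt{2vL}+bL/3$, where $\|S_i\|\le b$ and $v$ bounds the norms of $\sum\E S_iS_i^\top$ and $\sum\E S_i^\top S_i$. Both $\E ZZ^\top$ and $\E Z^\top Z$ have norm at most $d_2$, and so $\E\|W-\E W\|\le3\sqrt{d_2L/n}$. If $\Pi$ projects onto the row space of $A$, then also $\E\|(W-\E W)\Pi\|_F^2\le kd_1/n$. By Markov's inequality, with probability at least $1-\delta_0/2$,
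\[
\|(W-A)\Pi\|\le\delta_1,\qquad\|W-A\|\le\delta_2,\qquad\text{where }\delta_i=C(k,\delta_0)\sqrt{d_iL/n}.
\]

Let $O$ have $d_1$ orthonormal columns whose span contains the row space of $W$. Apply the same estimator to the other $n$ copies, with $O^\top\beta$ and $d_1$ in place of $\beta$ and $d_2$. With probability at least $1-\delta_0/2$, this gives $W'$ with $\|W'-AO\|\le\delta_1$. Let $V$ be spanned by the top $k$ left singular vectors of $W'$. For a unit vector $u\perp V$ we have $\|u^\top W'\|\le\delta_1$, and so $\|u^\top AO\|\le2\delta_1$. Writing $\sigma=\|u^\top A\|$, we get
\[
\sigma^2-\sigma\delta_1\le\langle u^\top A,u^\top W\rangle=\langle u^\top AO,u^\top WO\rangle\le2\delta_1(\sigma+\delta_2).
\]
Hence $\sigma^2\le9\delta_1^2+4\delta_1\delta_2$.
\end{proof}

\subsection{Detecting the Residual}

Let $H_1,\ldots,H_q$ be Euclidean spaces, where $q\le C$, each with a distinguished unit vector $\one$. For some $\Lambda\ge2$, consider a tensor
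\begin{equation}\label{e:T}
T=\textstyle\sum_{j=1}^kw_j\,v_1^j\otimes\cdots\otimes v_q^j,\qquad
w_j\in[0,1],\quad\langle v_c^j,\one\rangle=1,\quad\|v_c^j\|\le\Lambda .
\end{equation}
Given subspaces $U_c\subseteq H_c$ that contain $\one$, let $P_c$ be the orthogonal projection onto $U_c$, and let $Q_c=I-P_c$. Let $T_S$ be obtained from $T$ by applying $Q_c$ for $c\in S$ and $P_c$ for $c\notin S$. The \emph{residual} is the Euclidean norm $e=\|T-T_\emptyset\|$. Note that $e^2=\sum_{S\ne\emptyset}\|T_S\|^2$.

\begin{proposition}\label{p:detect}
We have $e\le C\Lambda^C\max_{1\le|S|\le s}\|T_S\|^{\gamma_1}$.
\end{proposition}

\begin{proof}
Let $b_t=\max_{1\le|S|\le t}\|T_S\|$, and fix $S$ with $|S|=t>s$ and $T_S\neq0$. The tensor $T_S$ lies in a product of spaces of dimension at most $k$. So there are unit vectors $u_c$, in $U_c^\perp$ for $c\in S$ and in $U_c$ otherwise, with $\|T_S\|\le k^{q/2}|\langle T,\bigotimes_cu_c\rangle|$. For $c\notin S$ write
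\[
u_c=\Lambda(u_c^+-u_c^-),\qquad u_c^\pm=(\one\pm u_c/\Lambda)/2\in U_c .
\]
Then $\|u_c^\pm\|\le1$ and $\langle v_c^j,u_c^\pm\rangle\in[0,1]$. For each choice of signs, apply \eqref{e:adm} with weights $w_j\prod_{c\notin S}\langle v_c^j,u_c^\pm\rangle$ and vectors $g_c(j)=\langle v_c^j,u_c\rangle/\Lambda$, for $c\in S$. The moments are
\[
m_B=\Lambda^{-|B|}\Big\langle T,\ \bigotimes_{c\in B}u_c\otimes\bigotimes_{c\in S\setminus B}\one\otimes\bigotimes_{c\notin S}u_c^\pm\Big\rangle ,
\]
and so $|m_B|\le\|T_B\|\le b_{t-1}$ for nonempty $B\subsetneq S$. Summing over the signs gives $\|T_S\|\le C\Lambda^qb_{t-1}^\gamma$. Since $b_{t-1}\le k\Lambda^q$, we obtain $b_t\le C\Lambda^Cb_{t-1}^\gamma$. The result follows by iteration, with $\gamma_1=\gamma^q$.
\end{proof}

\subsection{Bound on the Number of Rounds}

Let $T_{(c)}:\bigotimes_{c'\ne c}H_{c'}\to H_c$ be the unfolding of $T$ along $c$. It has rank at most $k$.

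\begin{proposition}\label{p:rounds}
Let $\one\in U_c^0\subseteq\cdots\subseteq U_c^{kq+1}$ for each $c$. Suppose that whenever $\ell\le kq$, $|S|\le s$, and $c\in S$, we have
\begin{equation}\label{e:round}
\|Q_c^{\ell+1}T_{(c)}z\|\le\Delta\quad\text{for all unit vectors }z\in\textstyle\bigotimes_{c'\in S\setminus\{c\}}H_{c'}\otimes\bigotimes_{c'\notin S}U_{c'}^\ell .
\end{equation}
Then the residual $e$ of the spaces $U_c^{kq+1}$ is at most $C\Lambda^C\Delta^{\gamma_2}$.
\end{proposition}

\begin{proof}
Assume $e>0$, and let $e_\ell\ge e$ be the residual of the spaces $U_c^\ell$. Apply Proposition \ref{p:detect}, and take a top singular vector of an unfolding of the resulting $T_S$. For each $\ell\le kq$, this gives $S,c,z$ as in \eqref{e:round} with
\[
\|Q_c^\ell T_{(c)}z\|\ge\kappa e_\ell,\qquad\text{where }\kappa=e^{1/\gamma_1-1}/(C\Lambda^C).
\]
Also $\|Q_c^\ell T_{(c)}\|\le e_\ell$, and so $\kappa\le1$. Some $c$ occurs in $k+1$ rounds $\ell_0<\cdots<\ell_k$, with vectors $z_0,\ldots,z_k$. There is a nontrivial relation $\sum_aa'_aT_{(c)}z_a=0$. Put $\theta=\kappa/4$, choose $i$ to maximize $|a'_i|\theta^{-i}$, and scale so that $a'_i=1$. Then $|a'_a|\le\theta^{a-i}$ for all $a$. Applying $Q_c^{\ell_i}$ to the relation, and using \eqref{e:round} for $a<i$, gives
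\[
\kappa e_{\ell_i}\le e_{\ell_i}\textstyle\sum_{a>i}\theta^{a-i}+k\theta^{-k}\Delta\le\kappa e_{\ell_i}/2+k\theta^{-k}\Delta .
\]
Thus $e\le C\kappa^{-k-1}\Delta$. This is the result, with $1/\gamma_2=1+(k+1)(1/\gamma_1-1)$.
\end{proof}

\section{Tensor Completion}\label{s:tc}

The previous section needs the order $q$ to be bounded. To handle arbitrary $p$, we group the indices into a bounded number of cells and keep only the additive functions within each cell. We first show that some grouping loses essentially no information. We then state the algorithm, prove its guarantee, and compare it with earlier rates.

In this section, norms of functions are taken in $L^2(\nu)$, where $\nu$ is a product distribution with full support on $\mathcal R$. A symbol such as $g_i$ denotes a function of $x_i$ with $\nu$-mean zero. For a cell $c\subseteq[p]$ we put $g_c=\sum_{i\in c}g_i$. The space $H_c$ consists of the functions $a+g_c$ with $a\in\R$, and $\one$ is the constant function. Thus $\dim H_c\le\rho$. For a partition into cells, the orthogonal projection of $\prod_i(1+g_i)$ onto $\bigotimes_cH_c$ is $\bigotimes_c(1+g_c)$.

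\subsection{Specifying the Partition}

Let $q_0=2k(2k+1)^2+1$.

\begin{proposition}\label{p:cells}
Let $G_1,\ldots,G_p$ be positive semidefinite $k\times k$ matrices, and put $G_c=\sum_{i\in c}G_i$. There is a partition of $[p]$ into at most $q_0$ intervals such that $G_c\preceq\sum_{c'\notin\mathcal F}G_{c'}$ for every cell $c$ with $|c|>1$ and every family $\mathcal F$ of at most $2k$ cells.
\end{proposition}

\begin{proof}
Put $\eta=1/(2k+1)$. We mark indices in $2k+1$ stages. At the start of a stage, let $G$ be the sum of the unmarked $G_i$. Give each unmarked index the score $\operatorname{tr}(G^+G_i)$, where $G^+$ is the pseudoinverse. The scores sum to at most $k$. Scan these indices in order, keeping a running total of the scores. Whenever an index takes the total above $\eta$, mark it and reset the total to zero. Each stage marks at most $k/\eta$ indices. The cells are the marked singletons and the maximal intervals of indices that are never marked.

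Given $\mathcal F$, consider a stage that marked no cell of $\mathcal F$. Each cell $c'\in\mathcal F\cup\{c\}$ was either marked earlier or has total score at most $\eta$ in this stage. In the latter case, which includes $c$, we have $G_{c'}\preceq\eta G$. Hence $\sum_{c'\notin\mathcal F}G_{c'}\succeq(1-2k\eta)G=\eta G\succeq G_c$.
\end{proof}

\subsection{Recovering the Tensor from Its Projection}

Mixtures of product distributions are determined by their low-order moments \cite{cm}. We need a linear version of this fact that does not depend on $p$.

\begin{proposition}\label{p:low}
Let $f=\sum_{j=1}^Kb_j\prod_i(1+g_i^j)$ with $b_j\in\R$. Put $f_S=\sum_jb_j\prod_{i\in S}g_i^j$ and $a_i=\max_j\|g_i^j\|$. Then
\[
\|f\|^2\le4^{K^2}\textstyle\prod_i(1+4^Ka_i^2)\sum_{|S|<K}\|f_S\|^2 .
\]
\end{proposition}

\begin{proof}
If $|S|\ge K$, choose distinct $i_1,\ldots,i_K\in S$. Every term of the sum
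\[
\textstyle\sum_jb_j\prod_{l=1}^K(g_{i_l}^j-g_{i_l}^l)\prod_{i\in S\setminus\{i_1,\ldots,i_K\}}g_i^j
\]
is zero. Expanding it expresses $f_S$ as the sum, over nonempty $I\subseteq[K]$, of $\pm f_{S\setminus\{i_l:l\in I\}}\prod_{l\in I}g_{i_l}^l$. Induction on $|S|$ gives
\[
\|f_S\|\le2^{K|S|}\max_{B\subseteq S,\,|B|<K}\|f_B\|\textstyle\prod_{i\in S\setminus B}a_i .
\]
Now square, bound the maximum by a sum, and use $\|f\|^2=\sum_S\|f_S\|^2$.
\end{proof}

\begin{proposition}\label{p:extend}
Let $\varphi=\sum_{j=1}^kw_j\prod_i(1+g_i^j)$, where $w_j\in[0,1]$ and each product has norm at most $\Lambda$. There is a partition of $[p]$ into $q\le q_0$ intervals with the following property. If $T=\sum_jw_j\bigotimes_c(1+g_c^j)$ has residual $e$ for subspaces $U_c\ni\one$, then there are functions $h^j=\sum_ih_i^j$ in $U^\circ=\bigoplus_c(U_c\cap\one^\perp)$ such that
\[
\|h^j\|\le\Lambda,\qquad\big\|\textstyle\prod_i(1+h_i^j)\big\|\le C\Lambda^C,\qquad
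\big\|\varphi-\sum_jw_j\prod_i(1+h_i^j)\big\|\le C\Lambda^Ce .
\]
\end{proposition}

\begin{proof}
We have $1+\sum_i\|g_i^j\|^2\le\prod_i(1+\|g_i^j\|^2)\le\Lambda^2$, and so $T$ has the form \eqref{e:T}. Apply Proposition \ref{p:cells} to the Gram matrices $G_i$ of $g_i^1,\ldots,g_i^k$. We claim that if $1\le d\le2k$, and no singleton is repeated among the cells $c_1,\ldots,c_d$, then
\begin{equation}\label{e:repeat}
\big\|\textstyle\sum_jw_j\,Q_{c_1}g_{c_1}^j\otimes g_{c_2}^j\otimes\cdots\otimes g_{c_d}^j\big\|\le C_1e,
\end{equation}
where $C_1$ depends only on $k$. For distinct cells, this tensor is a projection of $T-T_\emptyset$ and has norm at most $e$. In general its squared norm is $w^\top(G'\circ G_{c_2}\circ\cdots\circ G_{c_d})w$, where $G'$ is the Gram matrix of the $Q_{c_1}g_{c_1}^j$ and $\circ$ is the entrywise product. If $c_l$ repeats an earlier cell, replace $G_{c_l}$ by the sum of $G_c$ over the cells not in the list. By the Schur product theorem, this does not decrease the expression. Repeating this for each resulting term leaves at most $q^d$ terms with distinct cells, which proves \eqref{e:repeat}.

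Let $|c|>1$. Take $d=2$ and $c_1=c_2=c$ in \eqref{e:repeat}, and apply $Q_c$ to the second factor. The result is a sum of positive semidefinite matrices, and so $w_j\|Q_cg_c^j\|^2\le C_1e$ for each $j$. If $w_j\le C_1e$, put $h^j=0$. Otherwise put $h_c^j=P_cg_c^j$ for every cell. In the second case, $\|h_i^j\|\le\|g_i^j\|$ on singletons, and $\sum_{i\in c}\|g_i^j-h_i^j\|^2\le1$ on the other cells. In both cases,
\begin{equation}\label{e:hbound}
\|h^j\|\le\Lambda,\qquad\textstyle\prod_i(1+\|h_i^j\|^2)\le\Lambda^4\exp(2q).
\end{equation}

For cells as in \eqref{e:repeat}, telescoping shows that $\sum_jw_j(\bigotimes_lg_{c_l}^j-\bigotimes_lP_{c_l}g_{c_l}^j)$ has norm at most $dC_1e$. Replacing $P_{c_l}g^j_{c_l}$ by $h^j_{c_l}$ changes it by at most $kC_1e\Lambda^d$. Let $f=\varphi-\sum_jw_j\prod_i(1+h_i^j)$. Then $f_\emptyset=0$, and the $f_S$ with $1\le|S|<2k$ are orthogonal blocks of at most $C$ such tensors. Thus $\sum_{|S|<2k}\|f_S\|^2\le C\Lambda^Ce^2$. We finish with Proposition \ref{p:low} for $K=2k$. Its product is at most $C\Lambda^C$, by \eqref{e:hbound} and the inequality $1+Na\le(1+a)^N$.
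\end{proof}

\subsection{Tensor Completion Algorithm}

Reserve half of the data for the last step. Divide the rest among $\lceil\log_2(2/\delta)\rceil$ trials, each having $kq_0+2$ batches of size $n_0$. Put $\Delta^2=\rho^{s/2}\log n/n_0$. If $n_0=0$, or if $\Delta$ exceeds a small constant depending on $k$, return zero. Otherwise, with $L=\lceil4\log(10\rho)\rceil$, proceed as follows.
\begin{enumerate}
\item In each trial, let $N_i(a)$ count the occurrences of $x_i=a$ in the first batch. Set $\nu_i(a)=(N_i(a)+L)/(n_0+r_iL)$ and $\nu=\bigotimes_i\nu_i$. For every partition of $[p]$ into $q\le q_0$ intervals:
\begin{enumerate}
\item Define $\xi_c(x)\in H_c$ by $\langle\xi_c(x),f\rangle=f(x)$ for $f\in H_c$, and set $U_c^0=\R\one$.
\item For $\ell=0,\ldots,kq$, take a new batch. For each $S$ with $|S|\le s$ and each $c\in S$, apply Proposition \ref{p:col} to
\[
\alpha=6^{-1/2}\xi_c,\qquad\beta=6^{-(q-1)/2}\textstyle\bigotimes_{c'\in S\setminus\{c\}}\xi_{c'}\otimes\bigotimes_{c'\notin S}P^\ell_{c'}\xi_{c'},
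\]
padding $\beta$ with zeros if needed. Add the resulting subspaces to $U_c^\ell$ to form $U_c^{\ell+1}$.
\item Form $U^\circ$ from the final subspaces and fix an orthonormal basis of it. List all tensors $\sum_{j=1}^kw_j\prod_i(1+h_i^j)$ in which $w_j\in[0,1]\cap n^{-1}\mathbb Z$ and $h^j\in U^\circ$ has coordinates in $[-n,n]\cap n^{-1}\mathbb Z$.
\end{enumerate}
\item Clip the entries of all listed tensors to $[0,1]$. Return the one with least squared loss on the reserved data.
\end{enumerate}
The spaces $U_c^\ell$ have dimension at most $C$, and $p\le\rho\le n$. So the list has at most $n^C$ members, each stored by its factors. Counting singular value decompositions as polynomial-time operations, the cost is at most $(n+\rho)^C$ arithmetic steps. Searching a net after a spectral reduction is a standard device for mixtures; see, for instance, \cite{dwyz}.

\begin{theorem}\label{t:main}
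Fix $k$, let $\delta\in(0,1)$, and suppose $\mathbf{A1}$--$\mathbf{A3}$ hold. There are constants $C,c>0$, depending only on $k$, such that each of the following holds with probability at least $1-\delta$.
\begin{enumerate}
\item[(a)] For $s=\max\{2,\tau(k)\}$, the algorithm returns $\hat\psi$ with
\[
\mathcal E(\hat\psi)\le C\Big(\frac{\rho^{s/2}\log n\,\log(2/\delta)}{n}\Big)^{c}.
\]
\item[(b)] If $\mathbf{A4}$ also holds, then for $s=\max\{2,k-1\}$ the algorithm returns $\hat\psi$ with
\[
\mathcal E(\hat\psi)\le CM^C\,\frac{\rho^{s/2}\log n\,\log(2/\delta)}{n}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Since $\mathcal E\le1$, we may assume that $\Delta$ is small. Let $w_j=\E\psi^j_x$. Suppose that $M\ge1$ and $\eta\in[0,1]$ are such that each term is either \emph{regular}, meaning $\max\psi^j\le Mw_j$, or has $w_j\le\eta$. We first show that, with probability at least $1/2$, a trial lists a tensor whose clipped version $\psi'$ satisfies
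\begin{equation}\label{e:trial}
\mathcal E(\psi')\le CM^{C_2}(\Delta^2+\eta)^{\gamma_2},
\end{equation}
where $C_2\ge1$ depends only on $k$. This is trivial if $2M>n$, so assume $\Lambda:=2M\le n$.

We begin with the sampling distribution. The Chernoff bound gives $N_i(a)+L\ge n_0\mu_i(a)/2$, except with probability $\exp(-L/4)$. As $n_0\ge\rho L$, we have $\mu_i\le4\nu_i$ for all $i$ with probability at least $0.9$. Let $\chi_i^2=\sum_a\mu_i(a)^2/\nu_i(a)-1$. The binomial inequality $\E(N_i(a)+1)^{-1}\le((n_0+1)\mu_i(a))^{-1}$ gives $\E\chi_i^2\le r_iL/n_0$. So $\sum_i\chi_i^2\le10\rho L/n_0\le1$ with probability at least $0.9$. Condition on a first batch for which both events hold. The density $D=d\mu/d\nu$ then satisfies
\[
\chi^2:=\|D-1\|^2=\textstyle\prod_i(1+\chi_i^2)-1\le C\Delta^2,\qquad\|D\|\le2 .
\]
For $f=a+g_c\in H_c$, we have $(\E_\mu f)^2\le(|a|+\sum_{i\in c}\chi_i\|g_i\|)^2\le2\|f\|^2$ and $\operatorname{Var}_\mu f\le4\|f\|^2$. Thus $\E\xi_c\xi_c^\top\preceq6I$. The $\xi_c$ are independent by \textbf{A3}.

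Next write $\psi^jD=w_j\prod_i(1+g_i^j)$, taking $g_i^j=0$ if $w_j=0$. For a regular term, the product has norm at most $M\|D\|\le\Lambda$. For any other term, $\|\psi^jD\|^2\le w_j+\chi\|\psi^jD\|$, and so $\|\psi^jD\|\le\sqrt\eta+\chi$. Let $\varphi$ be the sum of $\psi^jD$ over the regular terms, and put $\Delta'=\Delta+\sqrt\eta$. Then $\|\psi D-\varphi\|\le C\Delta'$. Fix the partition that Proposition \ref{p:extend} provides for $\varphi$, and let $T$ be as in that proposition.

The tensor $T^*=\E[y\bigotimes_c\xi_c]$ is the projection of $\psi D$ onto $\bigotimes_cH_c$. Its unfoldings have rank at most $k$, and $\|T^*-T\|\le C\Delta'$. Conditionally on earlier batches, Proposition \ref{p:col} applies to each call in step 1(b), with $d_1\le\rho$ and $d_2\le C\rho^{s-1}$. There are at most $C$ calls for this partition, and we choose $\delta_0$ so that all succeed with probability at least $0.9$. Then \eqref{e:round} holds for $T$, with $C\Delta'$ in place of $\Delta$. Propositions \ref{p:rounds} and \ref{p:extend} give $h^j\in U^\circ$ such that $\sum_jw_j\prod_i(1+h_i^j)$, summed over the regular terms, is within $C\Lambda^C(\Delta')^{\gamma_2}$ of $\varphi$.

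Rounding to the grid changes each $w_j$ by at most $1/n$. It changes the $h_i^j$ by functions whose norms sum to at most $C\sqrt p/n$. By telescoping, it changes the tensor by at most $C\Lambda^C\Delta$. Also $\|\psi D-\psi\|\le\chi$, and clipping does not increase the distance to $\psi$. So some clipped candidate $\psi'$ has $\|\psi'-\psi\|\le C\Lambda^C(\Delta')^{\gamma_2}$. Because $|\psi'-\psi|\le1$, we have $\mathcal E(\psi')\le\|\psi'-\psi\|^2+\chi\|\psi'-\psi\|$. This proves \eqref{e:trial}.

Some trial succeeds with probability at least $1-\delta/2$. For a clipped candidate $f$, the variable $(y-f_x)^2-(y-\psi_x)^2$ is bounded by $4$, has mean $\mathcal E(f)$, and has second moment at most $16\mathcal E(f)$. By Bernstein's inequality and a union bound, with probability at least $1-\delta/2$ all the averages on the reserved data are within $\mathcal E(f)/2+C\log(n/\delta)/n$ of their means. Hence $\mathcal E(\hat\psi)\le3\mathcal E(\psi')+C\Delta^2$.

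Part (b) follows by taking $\eta=0$, since then $\gamma_2=1$. For part (a), put $\theta=\gamma_2/(2C_2)$ and $\eta_i=\Delta^{2\theta^i}$. One of the $k+1$ intervals $(\eta_i,\eta_{i+1}]$, for $0\le i\le k$, contains no $w_j$. Take $\eta=\eta_i$ and $M=1/\eta_{i+1}=\eta^{-\theta}$. Every term with $w_j>\eta$ is regular, because $\psi^j\le1$. So \eqref{e:trial} is at most $C\eta^{\gamma_2/2}\le C\Delta^{\gamma_2\theta^k}$.
\end{proof}

\subsection{Comparison of Statistical Convergence Rates}

The table lists numbers of measurements that suffice for squared error $\epsilon$. It omits logarithms and constants depending on $k$ and $M$.

\begin{center}
\begin{tabular}{llcc}
\hline
Result & Tensors & Measurements & Polynomial time\\
\hline
\cite{aswani} & positive, $k=1$ & $p\rho/\epsilon^2$ & yes\\
\cite{bca} & nonnegative, any $k$ & $\rho/\epsilon^2$ & no (NP-hard step)\\
Theorem \ref{t:main}(b) & positive, $k\le3$ & $\rho/\epsilon$ & yes\\
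Theorem \ref{t:main}(b) & positive, $k\ge4$ & $\rho^{(k-1)/2}/\epsilon$ & yes\\
Theorem \ref{t:main}(a) & nonnegative, any $k$ & $\rho^{\max\{1,\tau(k)/2\}}/\epsilon^{C}$ & yes\\
\hline
\end{tabular}
\end{center}

The bound of \cite{bca} has the advantage that it does not need \textbf{A3}. The completion theorem of \cite{aswani} also allows an unknown partition of the indices into $m$ independently sampled blocks, which it recovers by a test under an incoherence condition. We can run that test on half of the data and merge the indices in each block. When the test succeeds, Theorem \ref{t:main}(b) applies with $k=1$ and $\delta=1/n$. After clipping to the assumed range of $\psi$, the excess risk used in \cite{aswani} is at most a constant times $\mathcal E$. The bound $\sqrt{m\rho\log n/n}$ therefore becomes $O(\rho\log^2n/n)$.

\section{Lower Bounds}\label{s:lb}

We give a statistical lower bound that matches Theorem \ref{t:main} for $k\le3$, and a conditional computational lower bound that matches its exponent for $k\ge4$. In both, $r_i=r$ for all $i$, sampling is uniform, and $y\in\{0,1\}$.

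\subsection{Statistical Lower Bound}

The following argument is standard.

\begin{proposition}\label{p:minimax}
If $r$ is even and $n\ge rp^2$, then for every estimator there is a rank-1 tensor with entries in $[0.4,0.6]$ for which $\E\,\mathcal E(\hat\psi)\ge c\rho/n$. Here $c>0$ is absolute.
\end{proposition}

\begin{proof}
Let $\epsilon^2=r/(400n)$ and $\psi_x=\frac12\prod_i(1+\epsilon f_i(x_i))$, where $f_i(2a-1)=-f_i(2a)=\sigma_{ia}\in\{\pm1\}$. Since $p\epsilon\le1/20$, the entries lie in $[0.4,0.6]$. Flipping one sign changes $\psi$ by at most $2\epsilon$ on a set of probability $2/r$. So the two laws of the data have Kullback--Leibler divergence at most $34n\epsilon^2/r<0.1$. The coefficients of $\psi$ along the $\rho/2$ orthonormal functions $\sqrt{r/2}\,(1_{x_i=2a-1}-1_{x_i=2a})$ are $\sigma_{ia}\epsilon/\sqrt{2r}$. For uniformly random signs, Pinsker's inequality shows that any estimator misjudges each sign with probability at least $1/3$. Bessel's inequality then gives expected error at least $\rho\epsilon^2/(12r)$.
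\end{proof}

\subsection{Computational Lower Bound}

We use the conjectured hardness of noisy planted XOR, in its $t$-partite form. It is supported by statistical query and sum-of-squares lower bounds \cite{fpv,kmow}. Its relevance to tensor completion was found by Barak and Moitra \cite{bm}.

\assume{H}{Fix $t\ge3$, $\beta\in(0,1)$, and $\zeta>0$. Let $\sigma_1,\ldots,\sigma_t\in\{\pm1\}^r$ be uniformly random and hidden. Given $r^{t/2-\zeta}$ independent pairs $(x,y)$ with $x$ uniform on $[r]^t$, no polynomial-time algorithm distinguishes $\E[y|x]=\frac12(1+\beta\prod_i\sigma_i(x_i))$ from $\E[y|x]=\frac12$ with advantage $1/3$ for all large $r$.}

\begin{theorem}\label{t:hard}
Assume $\mathbf H$, and fix $k\ge4$, $p\ge\tau(k)$, and $\zeta>0$. There is $\epsilon_k>0$ such that no polynomial-time algorithm using $r^{\tau(k)/2-\zeta}$ measurements attains $\mathcal E(\hat\psi)\le\epsilon_k$ with probability $0.9$ on all tensors satisfying $\mathbf{A1}$ and $\mathbf{A4}$ with $M=4$.
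\end{theorem}

\begin{proof}
Take a cancelling family of size $t=\tau(k)\ge3$. Rescale it so that $\sum_jw_j=1$, $|g_i(j)|\le1/(2t)$, and $\beta=m_{[t]}>0$. Then
\[
\tfrac12\textstyle\sum_jw_j\prod_{i\le t}\big(1+g_i(j)\sigma_i(x_i)\big)=\tfrac12\big(1+\beta\prod_{i\le t}\sigma_i(x_i)\big).
\]
Each product on the left lies in $[1/2,2]$. After we append $p-t$ irrelevant random indices, both alternatives in \textbf H are therefore tensors in the stated class. Let $\epsilon_k=\beta^2/64$. The root mean square distance from a successful estimate to $\frac12$ is at least $3\beta/8$ in the first alternative, and at most $\beta/8$ in the second. Evaluating the clipped estimate at a constant number of random indices distinguishes the two.
\end{proof}

\section{Growth of the Cancellation Order}\label{s:growth}

It remains to determine how $\tau(k)$ grows. We first construct cancelling families from plane curves. For the converse, we attach commuting matrices of size $O(k/t)$ to a cancelling family. We use them to find on the order of $t^2/k$ orthogonal subspaces, each with dimension of order $t$, and this forces $k^2$ to be at least of order $t^3$. Constants in this section are absolute, and notation is independent of \S\ref{s:sub} and \S\ref{s:tc}.

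\subsection{Construction from Plane Curves}

We use two classical facts \cite{miranda}. A smooth projective plane curve of degree $D$ is connected and has genus $\mathsf g=(D-1)(D-2)/2$. For all but finitely many of its points $q$, a rational function with no pole other than one of order at most $\mathsf g$ at $q$ is constant. The exceptions are the Weierstrass points.

\begin{proposition}\label{p:curve}
For every $t\ge1$ there is a cancelling family of size $t$ with equal weights and $k\le7t^{3/2}$.
\end{proposition}

\begin{proof}
Let $D=\lceil\sqrt{2t}\rceil+2$. The projective closure of $y^D=(x-1)(x-2)\cdots(x-D)$ is smooth and has genus at least $t$. It meets the line $y=0$ transversally in $D$ real points. Choose a real point $q$ on the curve, close to $(1,0)$, that is not a Weierstrass point. Choose $t$ distinct real lines $\ell_i=0$ through $q$, so close to $y=0$ that each meets the curve transversally in $D$ real points. Let $\mathcal Q$ be the set of the $t(D-1)$ intersection points other than $q$. Fix a real point $o$ of the curve off these lines, and put $g_i=1/\ell_i-1/\ell_i(o)$.

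Let $V$ be the real span of the rational functions $g_B$. Its members have at most simple poles on $\mathcal Q$, a pole of order at most $t$ at $q$, and no other poles. Only $g_{[t]}$ has a pole of order $t$ at $q$. So there is a functional $\Theta$ on $V$ with $\Theta(g_B)=1_{B=[t]}$. For $P\in\mathcal Q$ on the line $\ell_i=0$, and large $|\sigma|$, let $P(\sigma)$ be the real point of the curve near $P$ at which $\ell_i=1/\sigma$. Evaluation at this point has an expansion
\[
\operatorname{ev}_{P(\sigma)}=\sigma e_P+e'_P+O(1/|\sigma|),\qquad e_P,e_P'\in V^* .
\]
A function killed by every $e_P$ has no pole outside $q$, and so it is constant. Hence some of the $e_P$, say those with $P\in\mathcal Q_0$, form a basis of the functionals that vanish on constants.

Let $k=2|\mathcal Q|\le7t^{3/2}$. For $c\in\R^{\mathcal Q_0}$, extended by zero to $\mathcal Q$, put
\[
\Psi_R(c)=\textstyle\sum_{P\in\mathcal Q}\big(\operatorname{ev}_{P(R+c_P)}+\operatorname{ev}_{P(-R)}\big).
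\]
This continuous map takes values in the affine space of functionals with value $k$ at $1$. As $R\to\infty$, it converges locally uniformly to $\Psi(c)=\sum_P(c_Pe_P+2e'_P)$, which is an affine bijection onto that space. Let $\Psi(c^*)=k\operatorname{ev}_o+\Theta$. For large $R$, the map $c\mapsto c^*+c-\Psi^{-1}\Psi_R(c)$ sends the unit ball around $c^*$ into itself. By Brouwer's theorem, $\Psi_R(c)=k\operatorname{ev}_o+\Theta$ for some $c$. For nonempty $B$, the sum of $g_B$ over the corresponding $k$ points is $1_{B=[t]}$.
\end{proof}

\subsection{Commuting Matrices}

For the converse, fix a cancelling family of size $t\ge3$. We may assume that its weights are positive and sum to one. Put $D=k/t$, which is at least $1$ by Proposition \ref{p:adm}. In the next three propositions we suppose, for a contradiction, that
\begin{equation}\label{e:contra}
D\le c_0\sqrt t,
\end{equation}
where $c_0>0$ is a sufficiently small absolute constant. In particular, $t$ is large.

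Let $Z=[k]\cup\{0\}$, and set $g_i(0)=0$. Let $\omega$ be the signed measure with masses $w_j$ on $[k]$ and mass $-1$ at $0$. Then
\begin{equation}\label{e:omega}
\textstyle\int g_B\,d\omega=0\ \text{ for all }B\subsetneq[t],\qquad\int g_{[t]}\,d\omega\ne0 .
\end{equation}
Let $\pi$ be a positive function on $Z$. The form $\int ff'\pi\,d\omega$ is positive definite on the hyperplane $f(0)=0$. So subspaces $W_1,\ldots,W_R\subseteq\R^Z$ that are pairwise orthogonal for this form satisfy
\begin{equation}\label{e:orth}
\textstyle\sum_a(\dim W_a-1)\le k .
\end{equation}

Write $V_A=\operatorname{span}\{g_B:B\subseteq A\}\subseteq\R^Z$. Let $K=\R((\lambda^{-1}))$ be the field of formal Laurent series, let $\mathcal O=\R[[\lambda^{-1}]]$, and let $\Omega$ be an algebraic closure of $K$. The valuation $v$ with $v(\lambda^{-1})=1$ extends uniquely to $\Omega$, and so it is Galois invariant. For a matrix or a polynomial, $v$ denotes the least valuation of an entry or coefficient. As before, a set used as a subscript on a function, matrix, or variable denotes a product.

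The next construction resembles the flat extension method for moment matrices \cite{cf}.

\begin{proposition}\label{p:commute}
There are a set $I\subseteq[t]$ with $|I|\ge t/2$, and nonzero reals $z_j$ with $\pi_j:=1+z_jg_j>0$, such that the following holds with $a_j=1/\pi_j$. For each $i\in I$, there are
\begin{itemize}
\item a partition $[t]\setminus\{i\}=J\cup G$ and an integer $d\ge1$, with $|J|+d\le60D$;
\item commuting $d\times d$ matrices $Y_j$ over $K$, for $j\in G$;
\item a $d\times d$ matrix $U$ of real multilinear polynomials in $(a_j)_{j\in J}$, with $U_{11}=1$;
\end{itemize}
such that, for every multilinear polynomial $f$ over $\Omega$ in variables $(X_j)_{j\in G}$,
\begin{equation}\label{e:Phi}
\Phi(f):=\lambda^2\int\frac{f(a)\,U\,\pi_{[t]\setminus\{i\}}}{\lambda-g_i}\,d\omega=f(Y)\,\Phi(1),
\end{equation}
and $\Phi(1)$ is invertible. Moreover, for $B\subseteq G$,
\begin{equation}\label{e:unit}
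v(\Phi(X_B))\ge0,\qquad\text{and}\qquad v(\Phi(X_B)_{11})=0\iff B=\emptyset .
\end{equation}
\end{proposition}

\begin{proof}
Put $n_i(A)=\dim V_{A\cup\{i\}}-\dim V_{A\setminus\{i\}}$. Let $A^+$ contain each index independently with probability $\theta$. The derivative of $\E\dim V_{A^+}$ with respect to $\theta$ is $\sum_i\E n_i(A^+)$. By the mean value theorem, this is at most $3k$ for some $\theta\in[1/3,2/3]$. Fix this $\theta$, and let $I=\{i:\E n_i(A^+)\le6D\}$. Then $|I|\ge t/2$.

Fix $i\in I$, remove $i$ from $A^+$, and let $B^+$ be the complement of $A^+$ in $[t]\setminus\{i\}$. Put $\phi(f)=\lambda^2\int f/(\lambda-g_i)\,d\omega$. Regard the $z_j$ as indeterminates for now, and let $P=\phi(\prod_{j\ne i}(1+z_jg_j))$. This is nonzero by \eqref{e:omega}. For disjoint $A,B\subseteq[t]\setminus\{i\}$, let $\varrho(A,B)$ be the rank over $K(z)$ of the matrix of derivatives $(\partial_{A'}\partial_{B'}P)_{A'\subseteq A,\,B'\subseteq B}$. Consider the pairing $\phi(ff')$ of $V_{A^+\cup\{i\}}$ with $V_{B^+}$, with scalars extended to $K(z)$. By \eqref{e:omega}, its left kernel contains $(\lambda-g_i)V_{A^+}$. Therefore
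\[
\varrho(A,B)\le n_i(A^+)\qquad\text{whenever }A\subseteq A^+\text{ and }B\subseteq B^+ .
\]

We now reveal $A^+$ gradually, starting from $A=B=J=\emptyset$. While there are distinct $j,l\notin J\cup\{i\}$ with $\varrho(A\cup\{j\},B\cup\{l\})>\varrho(A,B)$, take the first such pair and add both indices to $J$. If $j\in A^+$ and $l\in B^+$, also add $j$ to $A$ and $l$ to $B$. Each step increases $\varrho(A,B)$ with conditional probability at least $2/9$. The final rank $d$ is at most $n_i(A^+)$. So $\E|J|\le9\,\E n_i(A^+)$, and some outcome has $|J|+d\le60D$. Fix this outcome, and let $G=[t]\setminus(J\cup\{i\})$.

Let $N$ be an invertible $d\times d$ submatrix of the final matrix with $N_{11}=P$. For distinct $j,l\in G$, the stopping rule shows that
\[
\begin{pmatrix}N&\partial_lN\\ \partial_jN&\partial_j\partial_lN\end{pmatrix}
\]
has rank $d$. Thus $\partial_j\partial_lN=(\partial_jN)N^{-1}(\partial_lN)$. With $L_j=(\partial_jN)N^{-1}$, this gives $L_jL_l=L_lL_j$ and $\partial_lL_j=0$. By induction, $\partial_SN=L_SN$ for every $S\subseteq G$.

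Now choose small nonzero reals $z_j$ such that $\det N\ne0$ for every $i\in I$. Differentiating $P$ in $z_j$ multiplies its integrand by $g_ja_j=(1-a_j)/z_j$. Let the entry of $U$ in row $A'$ and column $B'$ be the product of these factors over $A'\cup B'$. Then $\Phi(\prod_{j\in S}(1-X_j)/z_j)=L_SN$, which is \eqref{e:Phi} with $Y_j=\mathrm{Id}-z_jL_j$. Finally, \eqref{e:unit} follows from \eqref{e:omega} and the expansion $\lambda^2/(\lambda-g_i)=\lambda+g_i+O(\lambda^{-1})$.
\end{proof}

Triangularize the $Y_j$ simultaneously over $\Omega$. Their diagonal entries form $d$ vectors $\chi^1,\ldots,\chi^d\in\Omega^G$, which we call the \emph{characters} of $i$. If $f(Y)=0$, then $f$ vanishes at every character. The triangular form also gives
\begin{equation}\label{e:tri}
\textstyle\prod_{s=1}^d(Y_{j_s}-\chi^s_{j_s})=0\qquad\text{for all }j_1,\ldots,j_d\in G .
\end{equation}
The same identity holds on any invariant subspace, using only the characters of that subspace.

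\subsection{Excluding Degenerate Characters}

We next choose the index $i$.

\begin{proposition}\label{p:zeros}
For some $i\in I$, every character has fewer than $t/2$ zero coordinates.
\end{proposition}

\begin{proof}
Suppose not, and fix for each $i\in I$ a character $\chi(i)$ with at least $t/2$ zero coordinates. Let $h=\lfloor t/(400D)\rfloor$. Choose a uniformly random sequence $i_1,\ldots,i_h$ of distinct indices, and let $S$ be the set of its terms. Call a pair of positions $\alpha<\beta$ \emph{linked} if $i_\alpha\in I$, the set $J$ of $i_\alpha$ is disjoint from $S$, and $\chi(i_\alpha)_{i_\beta}=0$. Each pair is linked with probability at least $\frac12(\frac12-60Dh/(t-1))\ge\frac18$. We claim that $\dim V_S$ is at least the number of linked pairs.

Let $\mathcal X\subseteq\Omega^S$ be the common zero set of the real multilinear polynomials $F$ in $(X_j)_{j\in S}$ with $F(a)=0$ on $Z$. Take a linked pair, let $i=i_\alpha$, and write such a polynomial as $F=F_0+X_iF_1$. Multiplying $F(a)=0$ by $\pi_i$ gives
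\[
(1+z_i\lambda)F_0(a)+F_1(a)=z_i(\lambda-g_i)F_0(a).
\]
By \eqref{e:omega} and \eqref{e:Phi}, it follows that $(1+z_i\lambda)F_0(Y)+F_1(Y)=0$. So $\mathcal X$ contains the point whose $i$-th coordinate is $1/(1+z_i\lambda)$ and whose other coordinates are those of $\chi(i)$. At this point, $X_{i_\beta}=0$ and $X_{i_\alpha}$ is transcendental over $\R$.

Let $W_\beta$ be the real span of the $a_B$ with $B\subseteq\{i_1,\ldots,i_\beta\}$, so that $\pi_SW_h=V_S$. Its elements define functions on $\mathcal X_\beta=\mathcal X\cap\{X_{i_\beta}=0\}$. Restriction to $\mathcal X_\beta$ kills $a_{i_\beta}W_{\beta-1}$, and so
\[
\dim W_\beta-\dim W_{\beta-1}\ge\dim_\R W_{\beta-1}|_{\mathcal X_\beta}.
\]
If $(\alpha,\beta)$ is linked, then $W_\alpha|_{\mathcal X_\beta}\ne W_{\alpha-1}|_{\mathcal X_\beta}$. Otherwise this finite-dimensional real space would contain every power of $X_{i_\alpha}$, which takes a transcendental value. Summing over $\alpha$ and $\beta$ proves the claim. Thus $\E\dim V_S\ge h(h-1)/16$.

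On the other hand, take $\lfloor t/h\rfloor$ disjoint random sets of size $h$. Their spaces $V_S$ are pairwise orthogonal by \eqref{e:omega}. So \eqref{e:orth} gives $\E\dim V_S\le1+k/\lfloor t/h\rfloor\le3Dh$. Hence $h\le49D$, which contradicts \eqref{e:contra}.
\end{proof}

\subsection{Orthogonal Subspaces}

Fix the index $i$ from Proposition \ref{p:zeros}, and put $b=\lfloor t/20\rfloor$. By \eqref{e:contra}, we have $b\ge240D$. In particular $d\le b$ and $|G|\ge t-b$.

\begin{proposition}\label{p:many}
There are $R=\lfloor b/(2d)\rfloor$ subspaces of $\R^Z$, each of dimension at least $b/2$, that are pairwise orthogonal for the form $\int ff'\pi_J\,d\omega$.
\end{proposition}

\begin{proof}
The first step is to find a character with small coordinates. Suppose that every character has at least $d$ coordinates of nonpositive valuation. Choose distinct $j_s$ with $v(\chi^s_{j_s})\le0$, and let $f=\prod_s(1-X_{j_s}/\chi^s_{j_s})$. Then $\Phi(f)=0$ by \eqref{e:tri}, whereas $v(\Phi(f)_{11})=0$ by \eqref{e:unit}. So some character $\chi$ has fewer than $d$ such coordinates. Let $\kappa$ be the minimum of $1$ and the $b$-th smallest of the positive values $v(\chi_j)$, counted with multiplicity. Each $\chi_j$ has degree at most $d$ over $K$, and so $\kappa\ge1/d$. Put $\ell=\lceil1/\kappa\rceil\le d$ and $m=\lfloor\kappa b\rfloor\ge1$. Then $m\ell\ge b/2$.

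Call a character \emph{good} if at most $3b$ of its coordinates have valuation below $\kappa$. The character $\chi$ has fewer than $2b$ such coordinates. So it differs in more than $b$ coordinates from every character that is not good. Let $E\subseteq\Omega^d$ be the sum of the joint generalized eigenspaces of the good characters. It is Galois invariant, and so it is defined over $K$. Call a multilinear polynomial $f$ \emph{good} if the image of $f(Y)$ lies in $E$. Multiplying by a multilinear polynomial in other variables preserves this property.

The second step is a decay estimate. If $f$ is good, and $S\subseteq G$ avoids the variables of $f$, then
\begin{equation}\label{e:decay}
v(\Phi(fX_S))\ge v(f)+\kappa(|S|-4b).
\end{equation}
For $|S|\le4b$ this follows from \eqref{e:unit}. For larger $S$, choose distinct $j_s\in S$ with $v(\chi^s_{j_s})\ge\kappa$, one for each $s$ such that $\chi^s$ is good. By \eqref{e:tri} on $E$, replacing each $X_{j_s}$ in $fX_S$ by $X_{j_s}-\chi^s_{j_s}$ gives a polynomial killed by $\Phi$. Expanding it writes $\Phi(fX_S)$ as a combination of the $\Phi(fX_{S\setminus B})$ with $B\ne\emptyset$, with coefficients of valuation at least $\kappa|B|$. This proves \eqref{e:decay} by induction.

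The third step is to find good polynomials in few variables. For each $\chi^s$ that is not good, choose $j_s$ with $\chi^s_{j_s}\ne\chi_{j_s}$. Choose also $l_1,\ldots,l_{\ell-1}$ with $0<v(\chi_{l_h})\le\kappa$. Each choice has at least $b$ options. So we can do this $R$ times with all chosen indices distinct, and obtain disjoint sets $A_1,\ldots,A_R\subseteq G$ of size at most $2d$.

Let $A$ be one of these sets. The product of the $X_{j_s}-\chi^s_{j_s}$ is good by \eqref{e:tri}, and it is nonzero at $\chi$. Expand its coefficients in a basis of $\Omega$ over $K$. Since $E$ is defined over $K$, each component is good, and some component $F$ is nonzero at $\chi$. The $\ell$ polynomials $FX_{l_1}\cdots X_{l_h}$, for $0\le h<\ell$, are good. Their values at $\chi$ have valuations that are distinct modulo $\mathbb Z$, because $(\ell-1)\kappa<1$. So these values are linearly independent over $K$.

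Among the multilinear polynomials over $K$ in the variables of $A$, let $\mathcal G$ be the space of good ones, let $\mathcal N\subseteq\mathcal G$ be the space of those with $f(Y)=0$, and let $\mathcal P$ be the $\mathcal O$-module of those with $v(f)\ge0$. We have shown that $\dim\mathcal G/\mathcal N\ge\ell$. Because $\mathcal O$ is a principal ideal domain, a basis of $\mathcal N\cap\mathcal P$ extends to one of $\mathcal G\cap\mathcal P$, and then to one of $\mathcal P$. Let $f_1,\ldots,f_\ell$ be among the vectors added in the first extension, and put
\[
\mathcal L_A=\operatorname{span}_\R\{\lambda^uf_h:1\le u\le m,\ 1\le h\le\ell\}.
\]
This space has dimension $m\ell$. Its members are good and have $v(f)\ge-m$. It meets $\mathcal N+\mathcal P$ only in zero. Write $f\in\mathcal L_A$ as $f^++f^-$, where $f^+$ has coefficients in $\lambda\R[\lambda]$ and $f^-\in\mathcal P$. Define a real function on $Z$ by
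\[
\widehat f=\pi_A\cdot f^+(a)\big|_{\lambda=g_i},\qquad\text{and let }W_A=\{\widehat f:f\in\mathcal L_A\}.
\]

The fourth step is to prove orthogonality. Let $f\in\mathcal L_A$ and $f'\in\mathcal L_{A'}$, where $A\ne A'$ are two of our sets. Let $S=G\setminus(A\cup A')$, so that $|S|\ge6b$. We have
\[
f^+f'^+=ff'-ff'^--f^-f'+f^-f'^- .
\]
The first three terms are good and have valuation at least $-2m\ge-2\kappa b$. By \eqref{e:decay} and \eqref{e:unit}, $v(\Phi(f^+f'^+X_S))\ge0$. For any polynomial $Q$, the coefficient of $\lambda$ in $\lambda^2Q(\lambda)/(\lambda-g_i)$ is $Q(g_i)$. So the coefficient of $\lambda$ in $\Phi(f^+f'^+X_S)_{11}$ is $\int\widehat f\,\widehat{f'}\,\pi_J\,d\omega$, and this integral is zero.

The last step is to show that $f\mapsto\widehat f$ is injective. Suppose $f\ne0$ and $\widehat f=0$. At each point of $Z$, the polynomial $f^+(a)$ in $\lambda$ is then divisible by $\lambda-g_i$. So $\Phi(f^+X_S)$ has entries in $\lambda^2\R[\lambda]$ for every $S\subseteq G\setminus A$. If $|S|=5b$, these entries also lie in $\mathcal O$, by \eqref{e:decay} for $f$ and \eqref{e:unit} for $f^-$. Hence $Y_Sf^+(Y)=0$ for all such $S$. But $f^+(Y)\ne0$, because $f\notin\mathcal N+\mathcal P$. Its image is invariant under the $Y_j$, and so it contains a common eigenvector. The corresponding character has fewer than $5b$ nonzero coordinates in $G\setminus A$. It therefore has at least $t-7b\ge t/2$ zero coordinates, contrary to the choice of $i$. So $\dim W_A=m\ell\ge b/2$.
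\end{proof}

\begin{theorem}\label{t:tau}
There is an absolute constant $C$ such that $\lfloor(k/7)^{2/3}\rfloor\le\tau(k)\le Ck^{2/3}$ for all $k$.
\end{theorem}

\begin{proof}
The lower bound follows from Proposition \ref{p:curve} by padding the vectors with zeros. For the upper bound, suppose that a cancelling family with $t\ge3$ satisfies \eqref{e:contra}. Proposition \ref{p:many} and \eqref{e:orth} give
\[
Dt=k\ge R\,(b/2-1)\ge\frac{b}{240D}\cdot\frac b4\ge\frac{t^2}{10^6D}.
\]
This contradicts \eqref{e:contra} when $c_0<10^{-3}$. Hence $k>c_0t^{3/2}$.
\end{proof}

\section{Conclusion}

For fixed nonnegative rank $k$, a tensor of any order can be completed in polynomial time from about $\rho^{\max\{1,\tau(k)/2\}}$ measurements. This exponent is $1$ for $k\le3$, is $3/2$ for $k=4$, and has order $k^{2/3}$ in general. The algorithmic guarantees and the growth of $\tau(k)$ are unconditional, while optimality for $k\ge4$ rests on \textbf H. Two limitations remain. The degree of the running time and the dependence on accuracy in Theorem \ref{t:main}(a) deteriorate with $k$, and we have not tried to optimize them. Also, the grid search makes the algorithm impractical as stated. It would be useful to find a convex method with the same guarantee for $k=2$ and $k=3$.

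\end{document}
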